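\documentclass[11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{The flag-transitive $2$-$(k^2,k,\lambda)$ designs of non-affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05, 05B25, 20B25}

\begin{abstract}
For arbitrary $\lambda$, we classify the $2$-$(k^2,k,\lambda)$ designs with a flag-transitive automorphism group that is not of affine type. Apart from the complete designs there are exactly $57$. We also finish the determination of the almost simple groups that act block-transitively on such a design.
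\end{abstract}
\maketitle

\section{Introduction and Main Result}

A $2$-$(v,k,\lambda)$ \emph{design} $\D=(\mathcal P,\mathcal B)$ consists of a set of $v$ points and a set of $k$-subsets, the blocks, such that any two points lie in exactly $\lambda$ blocks. We always require $2<k<v$, and we call $\D$ \emph{complete} if every $k$-subset is a block. A \emph{flag} is an incident point-block pair. A group $G\le\Aut(\D)$ is \emph{flag-transitive} or \emph{block-transitive} if it is transitive on the flags or on the blocks, respectively. It is of \emph{affine type} if it is point-primitive with an elementary abelian regular normal subgroup.

The flag-transitive designs with $\lambda=1$ are known, apart from the one-dimensional affine case \cite{BDDKLS,Sa}. Among them are affine planes, which have $v=k^2$. Montinaro and Francot \cite{MF} began the study of flag-transitive designs with $v=k^2$ and larger $\lambda$, under the hypothesis $\lambda\mid k$. Under that hypothesis Montinaro proved that exactly six designs admit an almost simple group \cite{Mo}, and he treated the affine type in \cite{Mo1}.

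Later work dropped the condition on $\lambda$ and assumed only block-transitivity. Guan and Zhou \cite{GZ} reduced the problem to affine and almost simple groups, and dealt with alternating and sporadic socles. Chen and Guan \cite{CG} excluded the exceptional groups of Lie type. Xiong and Guan \cite{XG1,XG2} showed that a linear socle is $PSL_2(8)$, $PSL_3(3)$, $PSL_4(7)$ or $PSL_5(3)$; for the last two groups they obtained the value of $k$, but not the designs. This left open the unitary, symplectic and orthogonal socles, and the list of flag-transitive designs when $\lambda\nmid k$. We settle both questions.

\begin{theorem}\label{main}
Let $\D$ be an incomplete $2$-$(k^2,k,\lambda)$ design with a flag-transitive automorphism group $G$ that is not of affine type. Then $(\D,G)$ is as in Table~\ref{tmain}. Every entry occurs, and the table lists $57$ pairwise non-isomorphic designs.
\end{theorem}

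In Table~\ref{tmain}, $\lambda^{[j]}$ stands for $j$ designs with that value of $\lambda$, the last group in each line is $\Aut(\D)$, and $\mu=2^4\cdot3^2\cdot7^5\cdot19$. The six designs of \cite{Mo} are those in lines 1, 2, 10 and 11.

\begin{table}[ht]
\caption{The flag-transitive designs.}\label{tmain}
\begin{tabular}{|r|r|l|l|}\hline
Line&$k$&$G$&$\lambda$\\\hline
1&6&$PSL_2(8)$, $P\Gamma L_2(8)$&$2$\\
2&6&$P\Gamma L_2(8)$&$6^{[3]}$\\
3&6&$A_9$, $S_9$&$20$, $120^{[2]}$\\
4&6&$G_2(2)$&$24$\\
5&6&$PSU_3(3)$, $G_2(2)$, $Sp_6(2)$&$8$\\
6&6&$Sp_6(2)$&$90^{[2]}$, $288$, $360^{[2]}$, $720$\\
7&10&$HS$, $HS{:}2$&$8064$, $20160$\\
8&10&$HS{:}2$&$40320$\\
9&11&$PSL_5(3)$&$227448$\\
10&12&$PSL_3(3)$&$3$\\
11&12&$PSL_3(3){:}2$&$6$\\
12&20&$PSL_4(7)$&$\mu^{[4]}$, $2\mu$, $(3\mu)^{[2]}$, $(6\mu)^{[6]}$\\
13&20&$PSL_4(7)$, $PGL_4(7)$&$(2\mu)^{[3]}$, $3\mu$\\
14&20&$PGL_4(7)$&$(2\mu)^{[4]}$, $4\mu$, $(6\mu)^{[3]}$, $(12\mu)^{[11]}$\\\hline
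\end{tabular}
\end{table}

The groups can be determined under the weaker hypothesis.

\begin{theorem}\label{block}
Let $G$ be an almost simple permutation group of degree $k^2$ with socle $X$. Then $G$ is block-transitive on some incomplete $2$-$(k^2,k,\lambda)$ design if and only if $X$ is one of the following:
\begin{enumerate}
\item $PSL_2(8)$, $A_9$, $PSU_3(3)$ or $Sp_6(2)$ on $36$ points;
\item $HS$ on $100$ points, or $PSL_3(3)$ on $144$ points;
\item $PSL_5(3)$ or $PSL_4(7)$ on the $121$ or $400$ points of the projective space;
\item $A_{50}$ on the $140^2$ triples of a $50$-set.
\end{enumerate}
\end{theorem}

Groups of affine type are not considered here. Lines 3, 7 and 8 of Table~\ref{tmain} fall within the scope of \cite{GZ}, and other individual designs in the table may well have appeared before. What is new is the treatment of the remaining classical groups and the completeness of the list.

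The proof runs as follows. The number $k+1$ divides every non-trivial subdegree, so the point stabiliser is large and appears in the lists of \cite{AB,YLLC}. As in \cite{Sa} and \cite{Mo}, we then look for a small subdegree or show that the degree is not a square. Counting root elements and a test on cyclotomic factors make this nearly uniform (Section~\ref{sclass}). In Section~\ref{sdes} we find the blocks for each surviving group. The proof depends on the classification of the finite simple groups and on the preprints \cite{CG,XG1,XG2,YLLC}. The new arguments use no computer.

\section{Examples}

This section describes base blocks for the designs of Table~\ref{tmain} that are not constructed in \cite{MF,Mo}. Their properties are verified in Section~\ref{sdes}, together with uniqueness. We use the following standard criterion.

\begin{lemma}\label{crit}
Let $G$ be transitive on a set of $k^2$ points, and let $B$ be a $k$-subset. Then $B^G$ is the block set of a $2$-design if and only if every non-diagonal orbital, of valency $d$ say, contains exactly $kd/(k+1)$ ordered pairs of points of $B$. In that case $\lambda=|G:G_B|/k(k+1)$, and $G$ is flag-transitive if and only if $G_B$ is transitive on $B$.
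\end{lemma}

\begin{proof}
If the orbital contains $n$ ordered pairs from $B$, then each of its pairs lies in $|G:G_B|\,n/(k^2d)$ blocks. This is constant if and only if $n$ is proportional to $d$. Now use $\sum n=k(k-1)$ and $\sum d=k^2-1$.
\end{proof}

In particular, if $G_B$ is transitive on $B$, then the condition says that each point of $B$ has $d/(k+1)$ neighbours in $B$ with respect to the orbital.

\begin{example}[$k=6$]\label{ex36}\leavevmode
\begin{enumerate}
\item For $S_9$ the points are the edges of $K_9$. The base blocks are the subgraphs $2K_3$, $C_6$ and $2K_{1,3}$.
\item For $Sp_6(2)$ the points are the $36$ quadratic forms of plus type on $\F_2^6$ with a given polar form. The seven base blocks are specified in Table~\ref{tsp}.
\item For $G_2(2)$ take the Fano plane on $\Z_7$ with lines $L_i=i+\{1,2,4\}$. Let $\Gamma_{36}$ have as vertices a symbol $\infty$ and the points, lines and flags of the plane. Join $\infty$ to all points and lines, and join each point to the lines missing it. Join a flag $(y,L)$ to the points of $L$, to the lines through $y$, and to the flags $(y',L')$ with $y'\ne y$, $L'\ne L$, and $y\in L'$ or $y'\in L$. This graph is strongly regular with parameters $(36,14,4,6)$. Its group is $G_2(2)$, and the stabiliser of $\infty$ is the group of collineations and correlations \cite{BvM}. The base blocks are an induced $2K_3$, and the hexagon formed by the points of $L_0$ and the lines through $0$.
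\end{enumerate}
\end{example}

\begin{example}[$k=10,11$]
The points for $HS$ are the vertices of the Higman--Sims graph $\Gamma_{100}$, which is strongly regular with parameters $(100,22,0,6)$. The base blocks are an induced $2C_5$ and two kinds of induced decagon. For $PSL_5(3)$ the base block is the set of columns of a parity check matrix of the ternary Golay code.
\end{example}

\begin{example}[$k=20$]\label{ex400}
Identify the points of $PG_3(7)$ with the cyclic group $Z=\F_{7^4}^*/\F_7^*$. Let $P\le Z$ have order $5$ and let $\phi$ be the Frobenius map. The normaliser of $P$ in $PGL_4(7)$ is $N=Z{:}\la\phi\ra$. It acts on the set $Z/P\cong\Z_{16}\times\Z_5$ of $P$-orbits by the maps
\begin{equation}\label{maps}
(u,w)\mapsto(7^iu+a,\;2^iw+b),\qquad 0\le i\le3 .
\end{equation}
The following unions of four $P$-orbits are base blocks:
\begin{align*}
\mathcal U_j&=\{0,8,j,j+8\}\times\{0\}&&(1\le j\le4),\\
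\mathcal V_j&=\{(0,1),(8,1),(j,-1),(j+8,-1)\}&&(j=0,4),\\
\mathcal W_d&=\{(0,1),(d,2),(8d,4),(9d,3)\}&&(d\in\Z_{16}).
\end{align*}
One more base block $\mathcal Y$ is an orbit of a subgroup $A_5$; see Proposition~\ref{p400}.
\end{example}

\begin{example}[$k=140$]\label{ex50}
Take $50$ symbols $a_i,b_i,c_i,d_i,e_i$ with $i\in\Z_{10}$. Put $(g_0,\dots,g_6)=(0,0,0,1,1,2,2)$ and $(h_0,\dots,h_6)=(0,2,4,6,8,1,3)$. Let $B$ consist of the $140$ triples
\[
\{a_i,b_{i+j},e_{i+g_j}\},\qquad\{c_i,d_{i+j},e_{i+h_j}\}\qquad(i\in\Z_{10},\ 0\le j\le6).
\]
Then $A_{50}$ and $S_{50}$ are block-transitive on a $2$-$(140^2,140,\lambda)$ design with base block $B$.
\end{example}

\begin{proof}
The non-trivial subdegrees are $141$, $141\cdot23$ and $141\cdot115$. By Lemma~\ref{crit} we need $70$ unordered pairs of triples sharing two symbols, and $1610$ sharing exactly one. There are five coincidences among the $g_j$, two among the $g_j-j$, and none among the $h_j$ or the $h_j-j$. This gives $70$ pairs of the first kind. Forty symbols lie in $7$ triples and ten lie in $14$. So there are $40\cdot21+10\cdot91-2\cdot70=1610$ pairs of the second kind.
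\end{proof}

\section{Preliminary Reductions}

From now on $G$ is block-transitive on an incomplete $2$-$(k^2,k,\lambda)$ design $\D$. Put $v=k^2$ and $s=k+1$. By Block's lemma $G$ is point-transitive, and by Lemma~\ref{crit} \emph{$s$ divides every non-trivial subdegree}. We quote the following.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \cite{GZ} $G$ is point-primitive, and either of affine type or almost simple.
\item \cite{CG} The socle of $G$ is not a simple exceptional group of Lie type.
\item \cite{XG1,XG2} If the socle is $PSL_n(q)$, then it is $PSL_2(8)$ with $k=6$, or $PSL_3(3)$ with $k=12$, or $PSL_5(3)$ or $PSL_4(7)$ acting on the points of the projective space.
\end{enumerate}
\end{theorem}

Assume that $G$ is almost simple with socle $X$. Fix a point $x$, and put $H=G_x$ and $H_0=H\cap X$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $(s,v)=1$, $v<s^2$, $s$ divides $|H|$, and $|G|<|H|^3$.
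\item If $S$ is an $H$-set with an $H$-equivariant map to $\mathcal P\setminus\{x\}$, then $s$ divides $|S|$.
\item If $X$ is of Lie type in characteristic $p$ and $H$ is not parabolic, then $p\nmid s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2), the length of each $H$-orbit on $S$ is a multiple of a non-trivial subdegree. In (3), $p$ divides $v$ by Tits' lemma.
\end{proof}

Let $\Phi_e$ be the $e$th cyclotomic polynomial.

\begin{lemma}\label{square}
Let $q\ge2$ and $y=cq^a\prod_{e\le20}\Phi_e(q)^{m_e}$, where the rational number $c$ involves only the primes $2,3,5$. Then $y$ is not a square in each of the following cases:
\begin{enumerate}
\item[(i)] $m_8$ or $m_{12}$ is odd;
\item[(ii)] $m_3$ and $m_6$ are both odd;
\item[(iii)] $c$ is a power of $2$, $m_9=m_{18}=0$, and either $m_3$ is odd and $m_1$ is even, or $m_6$ is odd and $m_2$ is even.
\end{enumerate}
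\end{lemma}

\begin{proof}
Let $e\in\{3,6,8,12\}$. A prime $r>3$ dividing $\Phi_e(q)$ is at least $7$, and it divides $\Phi_j(q)$ only when $j=er^i$. So it divides no other factor of $y$. Also $\Phi_e(q)$ lies strictly between consecutive squares. Now $\Phi_{12}(q)$ is prime to $6$. The number $\Phi_8(q)=q^4+1$ is prime to $3$, and it is not twice a square by Euler's theorem on $x^4+y^4=2z^2$. This proves (i). One of $\Phi_3(q)$, $\Phi_6(q)$ is prime to $6$, which proves (ii). In (iii) the relevant factor is either prime to $6$ or divisible by $3$ exactly once. In the latter case $3$ occurs in $y$ to an odd power.
\end{proof}

The next socles were treated in \cite{GZ}. We include the short argument because we need the precise actions.

\begin{lemma}\label{alt}
If $X$ is alternating, sporadic or the Tits group, then $X$ is $A_9$ on pairs, $A_{50}$ on triples, or $HS$ on $100$ points.
\end{lemma}

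\begin{proof}
Let $X=A_n$. For $n\le7$ the only square primitive degree is $36$, with $n=6$, and then $7\nmid|G|$. For $n\ge8$ take a prime $r$ with $n/2<r\le n-3$. As $v$ is a square, $H$ contains an $r$-cycle. So $H$ is not transitive and imprimitive, and by Jordan's theorem it is not primitive. Thus $v=\binom nm$ with $m<n/2$, and $m\ge2$ because $\D$ is incomplete. For $m\ge3$ the only square is $\binom{50}3$ (see \cite{Gy}). If $m=2$, then $s$ divides the subdegree $2(n-2)$ and exceeds a third of it. So $k=2n-5$ or $k=n-3$, and $2k^2=n(n-1)$ gives $n=9$.

In the other cases $|H_0|$ is divisible by every prime that occurs to an odd power in $|X|$. By \cite{At} this leaves $k=12$ for $M_{12}$, $k=10$ for $J_2$ and $HS$, $k=45$ for $McL$, and $k=40,48,480$ for the Tits group. Only for $HS$ does $k+1$ divide $|\Aut(X)|$.
\end{proof}

\section{Reductions for unitary, symplectic and orthogonal $X$}\label{sclass}

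In this section $X$ is $PSU_n(q)$ with $n\ge3$, or $PSp_n(q)$ with $n\ge4$, or $P\Omega^\varepsilon_n(q)$ with $n\ge7$. Here $q=p^f$ and $V$ is the natural module. For each large maximal subgroup we show that $s^2\le v$ or that $v$ is not a square, with two exceptions.

The indices below follow from the group orders in \cite[Chapter 4]{KL}, \cite{BHRD} and \cite{Kl}. We write $GL^+=GL$, $GL^-=GU$ and $\la i\ra=q^i-(-1)^i$. The labels (i)--(iii) refer to Lemma~\ref{square}. By Lemma~\ref{basic}(1) the following theorem applies.

\begin{theorem}[{\cite[Theorems 1.2--1.4]{YLLC}, extending \cite{AB}}]\label{large}
If $|H|^3\ge|G|$, then $H$ is parabolic, or $H$ stabilises a non-singular point or a non-degenerate subspace, or $(X,H_0)$ belongs to an explicit finite list $\mathcal F$, or $H$ has one of the following types.
\begin{itemize}
\item $X$ unitary: $GU_{n/t}(q)\wr S_t$ with $t\le3$, $GL_{n/2}(q^2)$, $GU_{n/3}(q^3)$, $GU_n(q^{1/3})$, $Sp_n(q)$, $O^\varepsilon_n(q)$.
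\item $X$ symplectic: $Sp_{n/t}(q)\wr S_t$ with $t\le3$ or $(n,t)=(8,4),(10,5)$; $GL^\pm_{n/2}(q)$; $Sp_{n/r}(q^r)$ and $Sp_n(q^{1/r})$ with $r=2,3$; $O_n^\pm(q)$; $Sz(q)$ for $n=4$; $G_2(q)$ for $n=6$.
\item $X$ orthogonal: $O_{n/2}(q)\wr S_2$, $O_{n/2}(q)^2$, $GL^\pm_{n/2}(q)$, $O_{n/2}(q^2)$, and $O_n(q^{1/r})$ with $r=2,3$; $Sp_2(q)\otimes Sp_{n/2}(q)$ for $n=8,12$; $G_2(q)$ for $n=7$. If $X=P\Omega_8^+(q)$, also the triality images of these groups and of the reducible subgroups, and ${}^3D_4(q^{1/3})$, $G_2(q)$, $GL_1^\pm(q)\times GL_3^\pm(q)$.
\end{itemize}
\end{theorem}

The list $\mathcal F$ consists of the $\mathcal C_6$-subgroups and of the further $\mathcal C_2$-subgroups, $\mathcal S$-subgroups and novelties that are displayed individually in \cite{YLLC}. We also include in it the pair $(\Omega_7(3),2^6{:}A_7)$. Conjugating $G$ in $\Aut(X)$, we may ignore triality images. In particular, $Sp_2(q)\otimes Sp_4(q)$ is replaced by the stabiliser of a non-degenerate $3$-space.

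\begin{lemma}\label{par}
$H$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose it is. The points are then the flags of some type $J$ in the building of $X$, where $J$ is a $G$-orbit of $a\le3$ nodes.

Assume first that $J$ is invariant under opposition. The number of flags opposite to $x$ is a power of $p$, and hence so is $s$. The double cosets of the simple reflections in $J$ give an $H$-invariant set of $aq^cu$ points, with $p\nmid u$ and $q^c$ the parameter of these nodes. Here $c=1$ if $X$ is untwisted, $c\le2$ for $P\Omega_n^-(q)$ and $PSU_4(q)$, and $c\le3$ otherwise. So $s$ divides $aq^c$, and $v<a^2q^{2c}$. But the number of flags opposite to $x$ is already at least $a^2q^{2c}$, unless $X=PSU_3(q)$. In that case $s(s-2)=v-1=q^3$ forces $q=2$, and $X$ is not simple.

Otherwise $X=P\Omega^+_{2m}(q)$ with $m$ odd, the points form one family of totally singular $m$-spaces, and $v=\prod_{i<m}(q^i+1)$. The number of points meeting $x$ in dimension $m-2$ has $p$-part $q$. The number meeting $x$ in dimension $1$ has $p'$-part $(q^m-1)/(q-1)$. Hence $s<2q^m$, which is impossible for $m\ge7$. For $m=5$, (i) applies.
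\end{proof}

So $p\nmid s$. Let $R$ be the number of long root elements of $X$. In the unitary, symplectic and orthogonal cases, respectively,
\[
R=\la n\ra\la n-1\ra/(q+1)<q^{2n-2},\qquad R=q^n-1,\qquad R<2q^{2n-6}.
\]

\begin{lemma}\label{root}
Let $R_H$ be the number of long root elements in $H$. Then $s$ divides $R-R_H>0$. In the three cases, respectively,
\begin{equation}\label{bound}
v<q^{4n-4},\qquad v<q^{2n},\qquad v<4q^{4n-12}.
\end{equation}
Moreover, $H$ is not of type $GU_n(q^{1/3})$, $Sp_n(q^{1/r})$ or $O_n(q^{1/r})$.
\end{lemma}

\begin{proof}
The long root elements generate $X$, so some lie outside $H$. Apply Lemma~\ref{basic}(2) to these and the map $t\mapsto x^t$. If $G$ contains a graph automorphism of $Sp_4(2^f)$, use long and short root elements together. This doubles every count, which is harmless because $s$ is odd.

Now let $H$ be a subfield subgroup, with $q=q_0^r$ and $r\in\{2,3\}$. Use only the long root elements outside $H$ whose root subgroup meets $H$ non-trivially. There are $R_H(q-q_0)/(q_0-1)$ of them. So $s\le R_H$ if $r=2$, and $s\le R_H(q_0+1)$ if $r=3$. Here $R_H$ obeys the bound for $R$ with $q_0$ in place of $q$. On the other hand $v>q_0^{(r-1)D-2}$, where $D$ is $n^2-1$, $n(n+1)/2$ or $n(n-1)/2$, respectively. This gives $v>s^2$ in every case.
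\end{proof}

The next lemma covers the non-singular points for $n\ge7$. Through the isomorphisms $PSp_4(q)\cong\Omega_5(q)$ and $PSU_4(q)\cong P\Omega_6^-(q)$, it also covers the types $Sp_2(q)\wr S_2$ and $Sp_2(q^2)$ in $PSp_4(q)$, and the type $Sp_4(q)$ in $PSU_4(q)$.

\begin{lemma}\label{points}
Suppose that $H$ stabilises a non-singular point of an orthogonal space of dimension at least $5$, or is of type $O_n^\pm(q)$ in $Sp_n(q)$. Then $X=Sp_6(2)$ and $k=6$.
\end{lemma}

\begin{proof}
Let $q$ be odd, and count the members of $\mathcal P$ orthogonal to $x$. In dimension $2m+1$ we have $v=q^m(q^m\pm1)/2$, and the count is $q^{m-1}(q^m\mp1)/2$. In dimension $2m$ we have $v=q^{m-1}(q^m\pm1)/2$, and the count is $q^{m-1}(q^{m-1}\pm1)/2$ for a suitable sign. In both cases $v$ exceeds the square of the $p'$-part of the count, a contradiction.

If $q$ is even, then the odd part of $v$ is $q^m\pm1$, where the classical group has dimension $2m\ge4$. This is a square only for $2^3+1$. So $k=6$, and $X$ is $Sp_6(2)$ or $\Omega_6^-(2)$. In the latter case $7\nmid|G|$.
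\end{proof}

\begin{lemma}\label{decomp}
$H$ stabilises no other orthogonal decomposition $V=U\perp W$ into non-degenerate subspaces, except possibly when $X$ is orthogonal and $U,W$ are isometric of even dimension. Also, $H$ is not of type $GU_{n/3}(q)\wr S_3$.
\end{lemma}

\begin{proof}
Let $a=\dim U\le n/2$, and let $\nu(n,a)$ be the number of subspaces isometric to $U$. Then $v=\nu(n,a)$, or $v=\nu(n,a)/2$ if $U\cong W$. Choose isometric non-degenerate subspaces of minimal dimension, one in $U$ and one in $W$, and exchange them. This gives another point of $\D$, so Lemma~\ref{basic}(2) applies to the set of choices.

If $X$ is unitary, the number of choices has $p'$-part $\la a\ra\la n-a\ra/(q+1)^2\le q^{n-2}$, while $\nu(n,a)\ge q^{2a(n-a)-a}$. If $X$ is symplectic, then $n\ge6$ and the $p'$-part is $(q^a-1)(q^{n-a}-1)/(q^2-1)^2\le q^{n-2}$, while $\nu(n,a)>q^{a(n-a)}$. In both cases $v\ge q^{2n-4}\ge s^2$.

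Let $X$ be orthogonal, so that $a\ge2$. If $q$ is even, the $2$-part of $\nu(n,a)$ is $q^{a(n-a)/2}/2$. This is not a square, so $U\cong W$, which is the excepted case. Let $q$ be odd. In a non-degenerate space of dimension $j\ge2$, the number of non-singular points of a given isometry class has $p'$-part at most $(q^{\lfloor j/2\rfloor}+1)/2$. If $H$ interchanges the two classes we use both, which doubles the number of choices. Thus $s<q^{n/2}$, whereas $v>q^{a(n-a)}/8>q^n$.

Finally, let $H$ be of type $GU_a(q)\wr S_3$. If $a\ge2$, an exchange between two summands gives $s\le3q^{2a-2}$, while $v\ge q^{6a^2-2a}/6>s^2$. If $a=1$, then $q\ge3$ and $v=q^3(q-1)(q^2-q+1)/6$. Replace two of the three summands by another orthogonal pair with the same span. This gives $s\le3(q-2)(q+1)/2$, and again $v>s^2$.
\end{proof}

\begin{table}[ht]
\caption{Families for Lemma~\ref{fam}; $\eta=\pm1$ and $c\in\{1,\frac12,\frac14\}$.}\label{tfam}
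\footnotesize\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|l|l|l|l|}\hline
$X$&Type of $H$&$v$&$d$&Cases left by \eqref{bound}\\\hline
$PSU_n$&$GU_{n/3}(q^3)$&$\frac13q^{n^2/3}\prod_{i\le n,\,3\nmid i}\la i\ra$&$2n^2/3$&$n=3$\\
$PSp_{2m}$&$GL^\eta_m(q)$&$\frac12q^{m(m+1)/2}\prod_{i\le m}(q^i+\eta^i)$&$m^2+m$&$m=2$; $m=3$ (iii)\\
$PSp_{2m}$&$Sp_m(q^2)$, $m\ge4$&$\frac12q^{m^2/2}\prod_{i<m,\,i\text{ odd}}(q^{2i}-1)$&$m^2$&$m=4$ (ii)\\
$PSp_n$&$Sp_{n/3}(q^3)$&$\frac13q^{n^2/6}\prod_{i\le n/2,\,3\nmid i}(q^{2i}-1)$&$n^2/3$&$n=6$\\
$PSp_n$&$Sp_{n/3}(q)\wr S_3$&$\frac16|Sp_n(q)|/|Sp_{n/3}(q)|^3$&$n^2/3$&$n=6$ (ii)\\
$P\Omega^\varepsilon_{2m}$&$GL_m^\eta(q)$&$cq^{m(m-1)/2}\prod_{i<m}(q^i+\eta^i)$&$m^2-m$&$m=4$ (iii); $5\le m\le8$ (i)\\
$P\Omega^\varepsilon_{2m}$&$O_m(q^2)$&$c\,\theta\,q^{\lfloor m^2/2\rfloor}\prod_{i<m,\,i\text{ odd}}(q^{2i}-1)$&$m^2$&$4\le m\le7$ (ii)\\
$P\Omega^+_{2m}$&$O^\eta_m(q)\wr S_2$, $m$ even&$\frac12|O^+_{2m}(q)|/|O^\eta_m(q)|^2$&$m^2$&$m=4$ (ii); $m=6$ (i)\\\hline
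\end{tabular}
\end{table}

\begin{lemma}\label{fam}
$H$ is of none of the types in Table~\ref{tfam}, where $\theta=q^m-\varepsilon$ for $m$ odd and $\theta=1$ for $m$ even.
\end{lemma}

\begin{proof}
In each row $v>q^d/16$. So \eqref{bound} leaves only the cases in the last column. Those with a label are excluded by that part of Lemma~\ref{square}, and three remain.

For $GU_1(q^3)$ we have $R_H=0$, so $s$ divides $(q^3+1)(q-1)$. As $s$ is prime to $v=q^3(q+1)^2(q-1)/3$, it divides $3(q^2-q+1)$. Then $v<s^2$ forces $q=3$ and $v=288$, which is not a square.

For $GL_2^\eta(q)$, $q$ is odd and the $p$-part of $v$ is $q^3$. So $q=q_0^2$, and (i) applies with $q_0$ in place of $q$.

For $Sp_2(q^3)$ we have $v=q^6(q^2-1)^2(q^2+1)/3$. This is not a square because $3\nmid q^2+1$.
\end{proof}

\begin{lemma}\label{unit}
If $X$ is unitary, then $H$ is not of type $GL_{n/2}(q^2)$, $O_n^\varepsilon(q)$ or $Sp_n(q)$.
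\end{lemma}

\begin{proof}
In the first two cases $H$ contains no transvection, so $s\mid R$. Write $\{n,n-1\}=\{j,j'\}$ with $j$ even. For $GL_{n/2}(q^2)$ we have $v=\frac12q^{n^2/4}\prod(q^i+1)$, the product being over the odd $i<n$. For $O_n^\varepsilon(q)$, $q$ is odd and
\[
v=\frac{\theta\,q^{\lfloor n^2/4\rfloor}}{(n,q+1)}\prod_{3\le i\le n,\ i\text{ odd}}(q^i+1),
\]
where $\theta=q^{n/2}+\varepsilon$ for $n$ even and $\theta=1$ for $n$ odd. In both cases every prime divisor of $q^{j'}+1$ divides $v$. So $s$ divides $(q^j-1)/(q+1)$, and $s<q^{j-1}$. But $v>q^{n^2/2}/2$ and $v>q^{(n^2+n-6)/2}$, respectively, so $v>s^2$.

For $Sp_n(q)$ we may assume $n=2m\ge6$, by Lemma~\ref{points}. Here
\[
v=\frac{q^{m(m-1)}}{(m,q+1)}\prod_{i=2}^m(q^{2i-1}+1)>\frac{q^{2m^2-m-1}}{q+1}.
\]
Since $R_H=q^n-1$, the number $s$ divides $(q^n-1)(q^{n-2}-1)/(q+1)$. This gives $s^2<v$ for $m\ge4$. For $m=3$, $s$ is prime to the divisor $q^3+1$ of $v$, so $s<q^6$ and again $s^2<v$.
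\end{proof}

\begin{proposition}\label{class}
$X$ is $PSU_3(3)$ or $Sp_6(2)$, and $k=6$.
\end{proposition}

\begin{proof}
We go through what is left of Theorem~\ref{large}. Test (i) excludes $Sp_2(q)\wr S_4$, $Sp_2(q)\wr S_5$ and $Sp_2(q)\otimes Sp_6(q)$. It also excludes ${}^3D_4(q_0)$, since $\Phi_{12}(q_0)$ occurs once in $v$. For $Sz(q)$ we have $v=q^2(q+1)^2(q-1)$ with $q-1\equiv3\pmod 4$. For $G_2(q)$ in dimension $6$ or $7$ we have $v=q^3(q^4-1)/(2,q-1)$. The factor $q^2-1$ is prime to its cofactor and is not a square.

For $G_2(q)<P\Omega_8^+(q)$ we get $k=q^3(q^4-1)/(2,q-1)$. As $s$ divides $|\Aut(X)|$ and is prime to $k$, it divides $f(q^4+q^2+1)$. This is less than $k$.

For $GL_1^\eta(q)\times GL_3^\eta(q)$, $v$ is a power of $2$ times $q^9(q^2+1)^2(q+\eta)^2(q^3+\eta)$. If $q$ is odd, then $q=q_0^2$, and (i) or (ii) applies to $q_0$. If $q$ is even, then $q^3+\eta$ is a square, so $q=2$ and $\eta=1$. Then $s=721=7\cdot103$, which does not divide $|G|$.

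It remains to inspect $\mathcal F$. The largest prime divisor of $|X|$ divides $v$ exactly once, unless $X$ is one of
\begin{gather*}
PSU_3(3),\ PSU_3(5),\ PSU_4(2)\cong PSp_4(3),\ PSU_4(3),\ PSU_5(2),\ PSU_6(2),\\ PSp_4(4),\ PSp_4(7),\ P\Omega_8^+(2).
\end{gather*}
For these nine groups, the members of $\mathcal F$ of square index are
\[
\begin{array}{c|ccccc}
X&PSU_3(3)&PSU_4(3)&PSU_5(2)&PSU_6(2)&PSp_4(4)\\
H_0&PSL_2(7)&A_7&PSL_2(11)&M_{22}&17{:}4\\
s&7&37&145&145&121
\end{array}
\]
Only in the first column does $s$ divide $|\Aut(X)|$.
\end{proof}

\section{The blocks of the flag-transitive designs}\label{sdes}

We now take the surviving groups in turn. By Lemma~\ref{crit}, we must find the $k$-sets $B$ that have a transitive stabiliser and induce the correct valencies. In most cases we start from an element of prime order in $G_B$ and study its orbits. Information on conjugacy classes and characters is taken from \cite{At}.

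\begin{lemma}\label{easy}
Let $G$ be flag-transitive. Then $X\ne A_{50}$. If $X$ is $PSL_2(8)$, $PSL_3(3)$, $A_9$ or $PSL_5(3)$, then the possibilities are exactly lines 1--3 and 9--11 of Table~\ref{tmain}.
\end{lemma}

\begin{proof}
A point lies in $\lambda(k+1)$ blocks, and this number divides $|H|$. For $PSL_2(8)$ and $PSL_3(3)$, $|H|$ divides $42$ and $78$, respectively. So $\lambda\mid6$, hence $\lambda\mid k$, and \cite[Theorem 1.1]{Mo} gives lines 1, 2, 10 and 11.

For $A_9$, a block is an edge-transitive graph with six edges, each meeting two others. So it is $2K_3$, $C_6$ or $2K_{1,3}$. The stabilisers in $S_9$ have orders $432$, $72$ and $72$. Each contains an odd permutation, and its even part is edge-transitive. This is line 3.

For $X=G=PSL_5(3)$, a block is an orbit of a subgroup of order $11$. These subgroups are conjugate, and a Singer cycle containing one of them permutes its orbits transitively. So $B$ is unique up to equivalence. It is the set of columns of a parity check matrix of the cyclic Golay code, and $G_B\cong M_{11}$. This is line 9.

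For $A_{50}$, each of the $140$ triples in $B$ shares two symbols with exactly one other triple, its \emph{mate}, and one symbol with $23$ others. Call the number of triples of $B$ containing a symbol its degree. The degrees of the three symbols of a triple then add up to $3+2+23=28$. A $G_B$-orbit of symbols of degree $d$ that meets each triple $j$ times has size $140j/d$, and there are only $50$ symbols. The only solution has degrees $7,7,14$, where the symbols of degree $7$ form one orbit of size $40$ or two of size $20$. The pair that a triple shares with its mate contains a symbol of degree $7$. Let $O$ be the orbit of that symbol, and suppose the shared pair has $j\in\{1,2\}$ symbols in $O$. Each $y\in O$ then lies in the shared pair of exactly $140j/|O|$ triples. This number is even, since these triples come in mates. But it equals $7$ or $7/2$.
\end{proof}

\begin{proposition}\label{psp}
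$Sp_6(2)$ is flag-transitive on exactly seven designs, those of Table~\ref{tsp}.
\end{proposition}

\begin{proof}
The group is $2$-transitive, so we need all $6$-sets $B=\{Q_1,\dots,Q_6\}$ with transitive stabiliser. Write $Q_i=Q_1+(u_i,\cdot)$, so that $u_1=0$ and $Q_1(u_i)=0$. Call a triple $\{i,j,l\}$ \emph{odd} if $(u_i,u_j)+(u_j,u_l)+(u_l,u_i)=1$. The odd triples form a two-graph \cite{Se}. It is determined by the graph $\Delta$ on $\{2,\dots,6\}$ whose edges form odd triples with $1$.

Let $E$ be the space of even subsets of $\{1,\dots,6\}$, and let $K$ be the kernel of $I\mapsto\sum_{i\in I}u_i$. The two-graph and $K$ do not depend on the choice of $Q_1$. The pull-back of $Q_1$ to $E$ takes $I$ to the parity of the number of edges of $\Delta$ inside $I\setminus\{1\}$. By Witt's theorem, two ordered $6$-tuples are equivalent if and only if they have the same two-graph and the same $K$. Hence $G_B^B$ is the automorphism group of this pair, and the kernel $G_{(B)}$ is the pointwise stabiliser of $\la u_2,\dots,u_6\ra$ in $O_6^+(2)$. A pair occurs if and only if $K$ contains no $2$-set, $K$ lies in the singular radical of $E$, and $E/K$ embeds in the plus type space of dimension $6$.

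A transitive group of degree $6$ contains a product of two $3$-cycles. This element fixes one of the $32$ graphs in the switching class of the two-graph. After switching, we may assume that its two orbits are joined by no edges or by a perfect matching. This leaves six graphs: $6K_1$, $2K_3$, $3K_2$, the prism, a triangle with three pendant edges, and $K_3+3K_1$. The last gives an intransitive two-graph. The others give transitive two-graphs, with $\Delta$ equal to $5K_1$, $K_5$, the butterfly, $C_4+K_1$ and $C_5$, respectively. Their automorphism groups are $S_6$, $S_6$, $S_2\wr S_3$, $S_2\wr S_3$ and $PSL_2(5)$.

By transitivity, $K$ is $0$, or $\la\mathbf1\ra$ with $\mathbf 1$ the full set, or the $2$-dimensional space $K_M$ spanned by the complements of the pairs of a perfect matching $M$. Table~\ref{tsp} gives the singular radical of $E$ and the quotient by it. A space with a totally singular radical of dimension $\rho$ embeds if and only if the orthogonal complement of its non-degenerate part has Witt index at least $\rho$. This leaves the seven rows of the table. The orders of $G_{(B)}$ are read off in that orthogonal complement, and $\lambda=34560/|G_B|$.
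\end{proof}

\begin{table}[ht]
\caption{Blocks for $Sp_6(2)$.}\label{tsp}
\begin{tabular}{|l|l|l|l|r|r|r|}\hline
$\Delta$&Singular radical&Quotient&$K$&$|G_B^B|$&$|G_{(B)}|$&$\lambda$\\\hline
$5K_1$&$E$&$0$&$K_M$&48&8&90\\
$K_5$&$\la\mathbf1\ra$&$O_4^-$&$\la\mathbf1\ra$&720&6&8\\
$C_5$&$0$&$O_5$&$0$&60&2&288\\
$C_4+K_1$&$\la M\ra$&$O_2^+$&$\la\mathbf1\ra$&48&2&360\\
$C_4+K_1$&$\la M\ra$&$O_2^+$&$K_M$&48&8&90\\
butterfly&$\la\mathbf1\ra$&$O_4^+$&$0$&48&1&720\\
butterfly&$\la\mathbf1\ra$&$O_4^+$&$\la\mathbf1\ra$&48&2&360\\\hline
\end{tabular}
\end{table}

\begin{proposition}\label{pu}
The flag-transitive designs with $X=PSU_3(3)$ are those in lines 4 and 5 of Table~\ref{tmain}.
\end{proposition}

\begin{proof}
Put $A=G_2(2)$. A block induces a subgraph of valency $2$ in $\Gamma_{36}$, so it is $2K_3$ or a hexagon.

The group $X$ is transitive on the $336$ triangles, so each is fixed by a subgroup of order $9$. Every subgroup of order $9$ contains one of the $28$ subgroups of class $3A$, and these have no fixed vertices. As $28\cdot12=336$, the triangles are exactly the orbits of the $3A$-subgroups.

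Let $T=\{\infty,0,L_0\}$. The vertices outside $T$ with no neighbour in $T$ are the six flags of the triangle $3,5,6$ of the Fano plane. They induce $2K_3$, and the two triangles are interchanged by the collineations fixing $0$ and $L_0$. So $X$ is transitive on the ordered pairs of triangles that induce $2K_3$, and it is flag-transitive on the resulting $336$ blocks. This is a design with $\lambda=8$.

It coincides with the design for $Sp_6(2)$ with $\lambda=8$. Indeed, the block stabiliser of the latter is the stabiliser of a hyperbolic line, and $G_2(2)<Sp_6(2)$ is transitive on hyperbolic lines \cite{LPS}. So each of its blocks has a stabiliser of order $36$ in $A$, and is therefore a union of two triangles. By Lemma~\ref{crit} the block contains no further edge.

Now let $B$ be a hexagon with $A_B$ transitive. Then $A_B$ contains no $3A$-element. So a Sylow $3$-subgroup of $A_B$ has order $3$, and we may take it to be generated by $g\colon y\mapsto2y$. The set of fixed vertices of $g$ is $T$. By the Frattini argument, an element normalising $\la g\ra$ interchanges the two $g$-orbits on $B$. So these orbits are adjacent to the same number of vertices of $T$. This number is positive, since the two orbits with no neighbour in $T$ are triangles.

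Using a $3A$-element that commutes with $g$, and the polarity $y\leftrightarrow L_{-y}$, we may assume that one orbit is $\{1,2,4\}$ or $\{3,5,6\}$. These are adjacent to one and two vertices of $T$, respectively. The orbits forming a hexagon with $\{3,5,6\}$ are $\{L_3,L_5,L_6\}$ and $\{(2,L_1),(4,L_2),(1,L_4)\}$. Each is adjacent to only one vertex of $T$. The orbits forming a hexagon with $\{1,2,4\}$ are $\{L_1,L_2,L_4\}$ and $\{L_3,L_5,L_6\}$, and the first is adjacent to two vertices of $T$.

So $B=\{1,2,4,L_3,L_5,L_6\}$. The only common neighbour of its vertices is $\infty$. Hence $A_B$ is the stabiliser of $\{0,L_0\}$ in $A_\infty$. This group has order $12$ and is transitive on $B$, while $X_B$ is intransitive. This is line 4.
\end{proof}

The partition of $\Gamma_{100}$ into twenty pentagons used below is well known \cite{Ha}. We derive what we need about it.

\begin{proposition}\label{phs}
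The flag-transitive designs with $X=HS$ are those in lines 7 and 8 of Table~\ref{tmain}.
\end{proposition}

\begin{proof}
Put $A=HS{:}2$. A block induces a vertex-transitive subgraph of valency $2$, so it is $2C_5$ or a decagon. The stabiliser in $M_{22}{:}2$ of two disjoint hexads is $S_6$, acting on them in its two inequivalent ways. Hence $A$ is transitive on labelled induced paths with four vertices, with stabiliser $S_5$. It is also transitive on labelled pentagons, with stabiliser $5{:}4$. There are $443520$ pentagons.

On the eigenspaces of $\Gamma_{100}$ for the eigenvalues $2$ and $-8$, the classes $5A$, $5B$, $5C$ have traces $(2,-3)$, $(-3,2)$, $(2,2)$. So their elements fix $0$, $0$, $5$ vertices and map $50$, $0$, $10$ vertices to neighbours. Thus $20$, $0$, $4$ of their non-trivial orbits are pentagons, and the rest are cocliques. For an element of class $5A$ or $5B$, the quotient matrix on its $20$ orbits is
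\begin{equation}\label{quot}
2I+J-10\Pi,
\end{equation}
where $\Pi$ is the orthogonal projection onto the $(-8)$-eigenspace. It has rank $2$ or $6$, respectively.

\emph{Step 1: two pentagons.} Let $C=(c_i)_{i\in\Z_5}$ be a pentagon, with pointwise stabiliser $\la h,\tau\ra\cong5{:}4$, where $h\in5C$ and $\tau$ has order $4$. The group $A_C=N_A(\la h\ra)$ has order $200$. Its Sylow $5$-subgroup is $C_X(h)=\la z,h\ra$, where $z\in5A$ rotates $C$. Also $X_C$ has order $100$, and it contains an element $\sigma$ of order $4$ that acts faithfully on $\la h\ra$.

For $z$, the matrix \eqref{quot} is integral with diagonal entries $2$. So $\Pi$ is the Gram matrix of $20$ plane vectors of equal length that are pairwise equal, opposite or orthogonal. Since $\Pi J=0$ and $\Pi^2=\Pi$, each of the four directions occurs five times. Thus the orbits of $z$ fall into four \emph{layers} of five pentagons. A vertex has $0$, $2$ or $1$ neighbours in another pentagon, according as that pentagon lies in its own layer, in the opposite layer, or in neither.

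So the pentagons forming $2C_5$ with $C$ are the other four in its layer. Each is fixed pointwise by one of the four subgroups $\la hz^i\ra$ with $i\ne0$. In particular $\la z,h\ra$ contains no $5B$-element, and $\la z\ra$ is normal in $A_C$. The element $\sigma$ acts on $\la z\ra$ as $\pm1$, so it permutes these four subgroups cyclically. Hence $X$ is flag-transitive on the $887040$ induced subgraphs $2C_5$, and $\lambda=8064$.

\emph{Step 2: decagons.} Let $B$ be a decagon with $A_B$ transitive. Then $A_B$ contains no $5A$-element, so its Sylow $5$-subgroup $\la g\ra$ has order $5$. The kernel of $A_B$ on $B$ is a $5'$-subgroup of $S_5$. Its order divides $24$, so $g$ centralises it. Hence $A_B\le N_A(\la g\ra)$.

We therefore need the pairs of coclique orbits of $g$ in which each vertex has two neighbours in the other orbit, and which are interchanged by the normaliser. We shall use that an element stabilising such a decagon conjugates $g$ to $g^{\pm1}$.

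\emph{Step 3: $g\in5B$.} Here $N_X(\la g\ra)=5{:}4\times A_5$, and the involutions of this $A_5$ fix no vertex. So they fix no $g$-orbit. Its elements of order $5$ fix no $g$-orbit either, since $g$ commutes with no $5C$-element. Thus $A_5$ acts on the $20$ orbits as on the ordered pairs $(i,j)$ from a $5$-set, with character $1+3+3'+4+4+5$.

The image of $\Pi$ affords $3+3'$. So it consists of the antisymmetric functions that are orthogonal to all functions $(i,j)\mapsto f(i)-f(j)$. Computing this projection, we find that the entry of \eqref{quot} is $4$ for reversed pairs and $1$ for disjoint pairs. It is $2$ for distinct pairs with the same first or the same second coordinate, and $0$ otherwise.

This gives $60$ decagons, in two $A_5$-orbits. The stabiliser of each in $A_5$ interchanges its two $g$-orbits. By the last remark of Step 2, an element of order $4$ in $5{:}4$ interchanges the two $A_5$-orbits. So we obtain one design, with $|X_B|=20$, $|A_B|=40$ and $\lambda=20160$. Both $X$ and $A$ are flag-transitive on it.

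\emph{Step 4: $g=h\in5C$.} There are $15$ coclique orbits. The layer opposite to that of $C$ splits into orbits $D_i$, adjacent to $c_{i-1}$ and $c_{i+1}$. The other two layers split into orbits $E_i$ and $E_i'$, adjacent to $c_i$. The element $\tau$ interchanges these two layers. Otherwise it would fix six neighbours of $c_i$, namely $c_{i\pm1}$ and a vertex in each of $D_{i\pm1}$, $E_i$, $E_i'$. But an element of order $4$ in $M_{22}{:}2$ fixes at most four of the $22$ points.

Let $m(O,O')$ be the number of neighbours in $O'$ of a vertex of $O$. As there are no triangles, $m(D_i,D_{i\pm2})=m(D_i,E_{i\pm1})=0$, and hence $m(D_i,D_{i\pm1})=1$. Count the six common neighbours of a vertex of $D_i$ with $c_i$ and with $c_{i\pm2}$, and use $\tau$. This gives $m(D_i,E_i)=1$ and $m(D_i,E_{i\pm2})=2$.

In the same way, a vertex $y\in E_i$ has two neighbours in each set $E_{i\pm1}\cup E'_{i\pm1}$ and four in each set $E_{i\pm2}\cup E'_{i\pm2}$. Its two neighbours in its own layer lie in $E_{i+a}$ and $E_{i-a}$, where $a=1$ or $2$. There are $22+4\cdot6=46$ walks of length two from $y$ to $E_i$. Of these, $5$ pass through $c_i$, $4$ through the rest of the layer of $C$, and $9$ through the $D_j$. The remaining number is $36$ if $a=1$ and $28$ if $a=2$. So $a=2$.

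Hence the decagons not involving a $D_j$ are the ten sets $E_i\cup E'_{i\pm1}$. The others cannot have a transitive stabiliser. These ten are permuted transitively by $\la z,\tau\ra$, so $|A_B|=20$. Since $\tau$ interchanges the two that lie over the edge $c_ic_{i+1}$, some element of $A_B$ reverses this edge. So $A_B$ is transitive on $B$, and $\lambda=40320$. Finally, $X_B$ contains no conjugate of $\sigma$. So $X_B$ has order $10$, fixes $C$ pointwise, and is intransitive on $B$.
\end{proof}

\begin{proposition}\label{p400}
Under $PGL_4(7)$ there are exactly $23$ orbits of $20$-subsets of $PG_3(7)$ whose stabiliser $S$ is transitive. They are given in Table~\ref{t400}, where $X=PSL_4(7)$.
\end{proposition}

\begin{table}[ht]
\caption{Blocks in $PG_3(7)$.}\label{t400}
\begin{tabular}{|l|c|r|c|c|}\hline
$B$&Orbits&$|S|$&$S\le X$&$S\cap X$ transitive\\\hline
$\mathcal U_4$&1&80&no&yes\\
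$\mathcal U_1$, $\mathcal U_3$&2&40&yes&yes\\
$\mathcal U_2$&1&40&no&no\\
$\mathcal V_0$, $\mathcal V_4$&2&20&yes&yes\\
$\mathcal W_d$, $d$ even&5&20&no&no\\
$\mathcal W_d$, $d$ even&3&120&no&yes\\
$\mathcal W_d$, $d$ odd&4&20&yes&yes\\
$\mathcal W_d$, $d$ odd&4&120&yes&yes\\
$\mathcal Y$&1&60&yes&yes\\\hline
\end{tabular}
\end{table}

\begin{proof}
We use the notation of Example~\ref{ex400}. A Sylow $5$-subgroup of $PGL_4(7)$ is cyclic of order $25$ and semiregular on the points. So we may assume that $P$ is a Sylow $5$-subgroup of $S$. The group $P$ is irreducible, its centraliser is $Z$, and its orbits are frames. In particular $S$ is faithful on $B$. By Sylow's theorem, two of our sets are equivalent only if they are equivalent under $N$. Note also that a matrix with square $-1$ fixes no point, because $-1$ is not a square in $\F_7$.

\emph{Step 1: $S$ normalises $P$ or has a normal subgroup $A_5$.} Let $M$ be a minimal normal subgroup of $S$. Its orbits on $B$ have equal length dividing $20$.

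Suppose that $M$ is non-abelian. Since $25\nmid|S|$, it is simple. It has a primitive action of degree $5$, $10$ or $20$, so it is $A_5$, $A_6$ or $PSL_2(19)$. The last group has no projective representation of degree $4$ in characteristic $7$. For $A_6$ the representation comes from $SL_2(9)$, so involutions fix no point. But a point stabiliser in $A_6$ would have even order. Hence $M\cong A_5$.

Suppose that $M$ is abelian and $M\ne P$. Then $M$ is a $2$-group with orbits of length at most $4$ on $B$. Assume that $M_1=[M,P]$ is non-trivial. Squares of lifts, taken modulo $(\F_7^*)^2$, define a $P$-invariant quadratic form on $M_1$, whose polar form is the commutator. The radical of the polar form lifts to an abelian group with at most four eigenspaces over $\overline{\F}_7$. So it is centralised by $P$, and hence trivial. Thus $|M_1|=16$, and the form has minus type. The stabiliser in $M_1$ of a point is totally singular, so it has order at most $2$. The orbits of $M_1$ then have length at least $8$, a contradiction.

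So $M\le Z$, whence $|M|=2$ and $S\le\Gamma L_2(49)/\F_7^*$. By Dickson's theorem, the image in $PGL_2(49)$ of the linear part of $S$ is cyclic, dihedral or $A_5$. The claim follows.

\emph{Step 2: $S\cap N$ is transitive on $B$.} Then $B$ is an orbit of length $4$ of a $2$-group of maps \eqref{maps}. After a translation we may assume $b=0$ for all these maps. So, up to $N$, the set of second coordinates of $B$ is $\{0\}$, $\{\pm1\}$ or $\{1,2,3,4\}$.

In the first case the translations have index at most $2$ in the induced group, so $B$ is invariant under $u\mapsto u+8$. We get $\mathcal U_j$, and $\pm j\bmod8$ is an invariant. In the second case each fibre is a coset of $\la8\ra$, and a map $(u,w)\mapsto(u+a,-w)$ interchanges the two fibres. We get $\mathcal V_0$ or $\mathcal V_4$. In the third case we translate so that $(0,1)\in B$. Then $B=\mathcal W_d$ is an orbit of $\psi_d\colon(u,w)\mapsto(7u+d,2w)$. An equivalence between two sets $\mathcal W_d$, composed with a suitable power of $\psi_d$, is a translation fixing $(0,1)$. So $d$ is an invariant.

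This gives $22$ inequivalent sets. Their stabilisers in $N$ are read off from \eqref{maps}. They have order $80$ for $\mathcal U_4$, order $40$ for the other $\mathcal U_j$, and order $20$ otherwise. The stabiliser is the Frobenius group $5{:}4$ exactly for the $\mathcal W_d$. Both $\phi$ and a generator of $Z$ have non-square determinant. So the map \eqref{maps} lies in $X$ if and only if $i+a$ is even. This gives the last two columns of Table~\ref{t400} whenever $S\le N$.

\emph{Step 3: $S$ has a normal subgroup $T\cong A_5$.} The subgroup $T$ comes from an irreducible $4$-dimensional representation of $SL_2(5)$ over $\F_7$. There are three of these, each invariant under the outer automorphism. Every $T$-orbit on $B$ contains a fixed point of $c=(123)$.

(a) \emph{The deleted permutation module.} The normaliser of $T$ is $S_5$. The fixed points of $c$ are $(1,2,4,0,0)$, $(1,4,2,0,0)$, $(0,0,0,1,-1)$ and the points $(1,1,1,y,4-y)$. They lie in one $T$-orbit of length $5$, two of length $10$ and three of length $20$. All six orbits are $S_5$-invariant. So we get three sets with stabiliser $S_5$.

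In the other two representations the involutions of $T$ fix no point, so $B$ is a single $T$-orbit. Each orbit of length $20$ contains two fixed points of $c$, which are interchanged by $(12)(45)$.

(b) \emph{The faithful absolutely irreducible module.} The normaliser is again $S_5$. The element $c$ has eigenvalues $1,1,2,4$. So it fixes a line pointwise and two further points, and there are five orbits of length $20$. The transposition $(45)$ fixes the two isolated points. Hence their orbit is $S_5$-invariant, and $(45)$ and its conjugate $(12)$ lift to involutions. The square of the product of these lifts is their commutator and is a non-square, so it equals $-1$. Thus the lifts anticommute, and $\la(12),(45)\ra$ has orbits of lengths $2,2,4$ on the line. So two more $T$-orbits are $S_5$-invariant, and the last two are interchanged. We get three sets with stabiliser $S_5$, and one set $\mathcal Y$ with stabiliser $A_5$.

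(c) \emph{The natural module of $SL_2(5)<SL_2(49)$.} The normaliser is $(\Z_8\times T).2$. Here $c$ fixes two lines pointwise, and $(12)(45)$ interchanges them. So there are eight orbits of length $20$, permuted regularly by $\Z_8$. We get one set, with stabiliser $S_5$.

By Step 1 these are the full stabilisers. For $\mathcal Y$ the group $S\cap N$ has order $10$, so $\mathcal Y$ did not arise in Step 2. In the seven cases with $S\cong S_5$, the involutions in a point stabiliser are transpositions. So $S\cap N\cong5{:}4$ is regular on $B$, and $B$ is one of the $\mathcal W_d$. In (a) a transposition has determinant $-1$, so $S\not\le X$ and $d$ is even. If $d$ is even, then $\psi_d^2$ fixes the $P$-orbit $(0,0)$, so an involution of $T$ fixes a point. Hence $d$ is odd in (b) and (c). This completes the table.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{block}}

\begin{proof}[Proof of Theorem \ref{block}]
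Necessity follows from Theorem~\ref{known}, Lemma~\ref{alt} and Proposition~\ref{class}. For the converse, Example~\ref{ex50} deals with $A_{50}$ and $S_{50}$. Every other group in the statement is flag-transitive on a design found in Section~\ref{sdes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{known}(1), $G$ is almost simple, so Theorem~\ref{block} applies. Lemma~\ref{easy} and Propositions~\ref{psp}, \ref{pu} and \ref{phs} give lines 1--11.

Let $X=PSL_4(7)$, which is $2$-transitive of order $420\cdot120\mu$. Each of the $23$ orbits in Table~\ref{t400} is a design on which $PGL_4(7)$ is flag-transitive, with $\lambda=240\mu/|S|$. The group $X$ is flag-transitive on it exactly when $S\not\le X$ and $S\cap X$ is transitive. This gives lines 13 and 14. In the $13$ cases with $S\le X$, the orbit splits into two $X$-orbits. These are isomorphic flag-transitive designs with $\lambda=120\mu/|S|$, and they give line 12.

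It remains to decide isomorphisms. The full automorphism group of each design is flag-transitive and not of affine type, so it appears in Table~\ref{tmain}. For $k=6$, different lines have different values of $\lambda$. It follows that $\Aut(\D)$ is the last group in the relevant line. An isomorphism between two designs with the same full group normalises that group. The designs in lines 1, 2, 10 and 11 are distinguished in \cite{MF,Mo}. In the other lines the full group is self-normalising in the symmetric group, except that $PSL_4(7)$ has normaliser $PGL_4(7)$. We have listed the base blocks up to these normalisers, so the designs are pairwise non-isomorphic. For $k=6,10,11,12,20$ their numbers are $15$, $3$, $1$, $2$ and $36$, which add up to $57$.
\end{proof}

\end{document}
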